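\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\db}{\bar\partial}
\newcommand{\bom}{\bar\omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\tno}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sumK}{\sideset{}{'}\sum_{|K|=k-1}}
\newcommand{\sumJ}{\sideset{}{'}\sum_{|J|=k}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[A short proof of the weight criterion for subellipticity]
{A short proof of the weight criterion for subellipticity on
$q$-pseudoconvex/concave domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khanh and Zampieri extended Catlin's criterion for subelliptic estimates in
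the $\db$-Neumann problem to $q$-pseudoconvex and $q$-pseudoconcave domains.
We give a short, self-contained proof of their theorem, with no loss in the
order of the estimate. The passage from boundary strips to the Sobolev norm
rests on G\aa rding's inequality, one convolution operator applied twice, and
Plancherel's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Consider a smoothly bounded domain $D=\{r<0\}\subset\subset\C^n$, with
$dr\ne0$ on $\partial D$, and a smooth hermitian metric on $\bar D$. The
$\db$-Neumann problem asks for an inverse of $\Box=\db\db^*+\db^*\db$ on
$(0,k)$-forms. Its boundary conditions are not elliptic, and local regularity
at the boundary is usually derived from a fractional estimate for the energy
$$
Q(u,u)=\no{\db u}^2+\no{\db^*u}^2 .
$$
For an open set $V$, let $\A(V)$ be the space of smooth $(0,k)$-forms on
$\bar D$ which have compact support in $\bar D\cap V$ and lie in the domain of
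$\db^*$. We write $\no{\cdot}_s$ for the norm of $H^s(D)$, and $\lesssim$ for
an inequality up to a constant which is independent of the forms, of the
weights and of the parameter $\delta$ below.

\begin{Def}
A \emph{subelliptic estimate of order $\epsilon$} holds in degree $k$ at
$z_o\in\partial D$ if $z_o$ has a neighborhood $U$ such that
$$
\no u_\epsilon^2\lesssim Q(u,u),\qquad u\in\A(U).
$$
\end{Def}

The order $\frac12$ corresponds to the condition $Z(k)$; see H\"ormander
\cite{H65} and Folland--Kohn \cite{FK72}. On weakly pseudoconvex domains, Kohn
\cite{K79} obtained subelliptic estimates from multipliers, and Catlin
\cite{C87} from bounded plurisubharmonic weights with large Levi form on the
strips
$$
S_\delta=\{z\in D:\ r(z)>-\delta\}.
$$
Khanh and Zampieri \cite{KZ08} carried Catlin's criterion over to the following
class of domains, whose convex case goes back to \cite{Z00}.

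On a neighborhood $V$ of $z_o$, take a smooth orthonormal frame
$\omega_1,\dots,\omega_n$ of $(1,0)$-forms with
$\omega_n=\partial r/|\partial r|$, and let $L_1,\dots,L_n$ be the dual frame.
For a real function $\phi$, write
$\partial\db\phi=\sum\phi_{ij}\,\omega_i\wedge\bom_j$. Let
$\lambda_1\le\dots\le\lambda_{n-1}$ be the eigenvalues of
$(r_{ij})_{i,j\le n-1}$.

\begin{Def}
Let $1\le q\le n-1$, $0\le q_o\le n-1$ and $q\ne q_o$. Suppose that the frame
can be chosen so that
\begin{equation}\label{levi}
\sum_{j=1}^q\lambda_j\ \ge\ \sum_{j=1}^{q_o}r_{jj}
\qquad\text{on }\partial D\cap V.
\end{equation}
Then $D$ is called \emph{$q$-pseudoconvex} at $z_o$ when $q>q_o$, and
\emph{$q$-pseudoconcave} when $q<q_o$.
\end{Def}

Forms are written $u=\sum'u_J\bom_J$. The prime restricts the sum to increasing
multiindices, and $u_J$ is extended antisymmetrically to the others. Put
$$
H_\phi(u)=\sumK\ \sum_{i,j=1}^n\phi_{ij}\,u_{iK}\bar u_{jK}
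-\sum_{j=1}^{q_o}\phi_{jj}\,|u|^2 .
$$
Our aim is a simple proof of the main theorem of \cite{KZ08}.

\begin{Thm}[Khanh--Zampieri]\label{main}
Assume \eqref{levi}. Let $k\ge q$ if $q>q_o$, and $k\le q$ if $q<q_o$. Suppose
that there are $\epsilon,c>0$ and, for each small $\delta>0$, a real weight
$\phi=\phi^\delta\in C^2(\bar D\cap V)$ such that, for all $(0,k)$-forms $u$,
\begin{align}
\phi&\le1,& H_\phi(u)&\ge c\sum_{j=1}^{q_o}|L_j\phi|^2|u|^2
&&\text{on }\bar D\cap V,\label{w1}\\
|\phi|&\le1,& H_\phi(u)&\ge c\,\delta^{-2\epsilon}|u|^2
&&\text{on }\bar S_\delta\cap V.\label{w2}
\end{align}
Then a subelliptic estimate of order $\epsilon$ holds in degree $k$ at $z_o$.
\end{Thm}

Catlin's criterion is the case $q_o=0$, $q=1$. As in \cite{C87} and
\cite{KZ08}, the weights serve to bound the mass of a form on $S_\delta$. The
rest of the proof needs no geometry, and we state it separately. Set
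$\no u_Q^2=Q(u,u)+\no u^2$.

\begin{Thm}\label{red}
Let $D$ be any smoothly bounded domain, $V$ a neighborhood of
$z_o\in\partial D$, $0\le k\le n$ and $\epsilon>0$. If
\begin{equation}\label{strip}
\no w_{L^2(S_\delta)}\lesssim\delta^\epsilon\no w_Q
\qquad\text{for all }w\in\A(V)\text{ and all small }\delta,
\end{equation}
then a subelliptic estimate of order $\epsilon$ holds in degree $k$ at $z_o$.
\end{Thm}

In \cite{KZ08}, which follows \cite{C87}, this step combines an elliptic
estimate with a boundary term, adapted from \cite{FK72}, a trace inequality, a
dyadic decomposition in frequency, two square-sum estimates for commutators
quoted from \cite{C87}, and an absorption argument. The method was later
extended to other gains and to weaker hypotheses on the weights
\cite{KZ10,Kh09}; we do not treat those extensions. On pseudoconvex domains,
Straube \cite{S97} avoids boundary traces by reducing to harmonic coefficients
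and using a characterization of the Sobolev norms of harmonic functions; see
also Sarkar \cite{Sa26}. That route starts from a single weight, and from a
family $\phi^\delta$ it gives only the orders below $\epsilon$.

Our proof of Theorem~\ref{red} is as follows. By \eqref{strip}, a form is the
sum of a piece which is small in $L^2$ and a piece which is controlled in
$H^1$. Let $P_\delta$ be tangential convolution at scale $\delta$ with a kernel
of mean zero. The splitting shows that $P_\delta$ is $O(\delta^\epsilon)$ from
$\no\cdot_Q$ to $L^2$. The main point is that \emph{the same splitting gives
the same bound for the commutator of $P_\delta$ with $(\db,\db^*)$}. The
commutators are then summable over the scales for a trivial reason, and applying
$P_\delta$ twice gives the exact order $\epsilon$. No traces, pseudodifferential
commutator estimates or harmonic extensions occur.

The ingredients have earlier sources. Using the strip $S_\delta$ on the
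frequencies of size $1/\delta$ is Catlin's idea. The cutoff argument of
Lemma~\ref{split} appears in Herbig \cite[\S4]{He07}, where it yields estimates
for $\db^*N$ on pseudoconvex domains. The $L^2$ bound for the commutator is
Friedrichs' lemma \cite{F44}. The decay of mollifier commutators under
fractional regularity is familiar from other problems, for instance
\cite{CET94}, and the description of Sobolev norms by mollifiers is classical
\cite[\S2.4]{H63}. What we contribute is their combination in
Section~\ref{s4}. The results of Sections~\ref{s2} and~\ref{s3} are known
\cite{H65,Z00,Z08,KZ08}. We prove them in full, deriving the basic estimate
from a single identity for vector fields.

Section~\ref{s2} determines the sign of the boundary term. Section~\ref{s3}
derives \eqref{strip} from the weights. Section~\ref{s4} proves
Theorem~\ref{red}, and with it Theorem~\ref{main}.

\section{The Levi form of a $q$-pseudoconvex/concave domain}\label{s2}

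We shrink $V$ whenever convenient; in particular, the frame is smooth on
$\bar V$. A smooth form lies in the domain of $\db^*$ exactly when
\begin{equation}\label{bc}
u_J=0\ \text{ on }\partial D\quad\text{whenever }n\in J.
\end{equation}
Condition \eqref{levi} is used only in the next lemma.

\begin{Lem}\label{sign}
Assume \eqref{levi} and let $k$ be as in Theorem~\ref{main}. If $u$ satisfies
\eqref{bc}, then $H_r(u)\ge0$ on $\partial D\cap V$.
\end{Lem}

\begin{proof}
For $k=n$ the form vanishes on $\partial D$, so let $k\le n-1$. Put
$\sigma_l=\lambda_1+\dots+\lambda_l$ and $\sigma_0=0$. In a basis which
diagonalizes $(r_{ij})_{i,j\le n-1}$ at the given point, the first sum in
$H_r(u)$ equals $\sum'_J(\sum_{j\in J}\lambda_j)|u_J|^2\ge\sigma_k|u|^2$. By
\eqref{levi}, it is enough to show that $\sigma_k\ge\sigma_q$. The trace of the
Levi form on a subspace of dimension $q_o$ is at least $\sigma_{q_o}$, so
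\eqref{levi} gives $\sigma_q\ge\sigma_{q_o}$. The sequence $\sigma_l$ is
convex, and $q\neq q_o$ lies between $q_o$ and $k$. Hence
$\sigma_k\ge\sigma_q$.
\end{proof}

\section{The basic estimate and the estimate on strips}\label{s3}

Up to terms of order zero in $u$, the forms $\db u$ and $\db^*u$ are
$$
Au=\sumJ\ \sum_j(\bar L_ju_J)\,\bom_j\wedge\bom_J,\qquad
A'u=-\sumK\ \sum_j(L_ju_{jK})\,\bom_K .
$$
Expanding the first gives the usual pointwise identity
\begin{equation}\label{alg}
|Au|^2=\sumJ\ \sum_j|\bar L_ju_J|^2
-\sumK\ \sum_{i,j}\bar L_ju_{iK}\,\overline{\bar L_iu_{jK}} .
\end{equation}
All smooth positive densities give equivalent norms. In this section we use
Lebesgue measure $dv$ on $D$, and $d\sigma=dS/|dr|$ on $\partial D$, where $dS$
and $|dr|$ are Euclidean.

Let $\Phi\in C^2(\bar D\cap V)$ be real, and put
$\no f_\Phi^2=\int_D|f|^2e^{-\Phi}dv$. For a field
$X=\sum X^a\partial_{z_a}$ with compact support in $\bar D\cap V$, set
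$$
\dv X=\sum_a\partial_{z_a}X^a,\qquad \dv_\Phi X=\dv X-X\Phi .
$$
The divergence theorem reads
\begin{equation}\label{div}
\int_D(\dv_\Phi X)\,e^{-\Phi}dv=\int_{\partial D}(Xr)\,e^{-\Phi}d\sigma .
\end{equation}
Call $X$ \emph{tangent} if $Xr=0$ on $\partial D$. For tangent $X$ and $g$ of
class $C^1$, we apply \eqref{div} to $\bar gX$ and conjugate, obtaining
\begin{equation}\label{parts}
\int_D(\bar Xg)\,e^{-\Phi}dv=-\int_Dg\,\overline{\dv_\Phi X}\,e^{-\Phi}dv .
\end{equation}
The next lemma is the Morrey--Kohn--H\"ormander identity in degree one
\cite{H65}, written for vector fields.

\begin{Lem}\label{mkh}
If $X=\sum f_iL_i$ is tangent, with $f_i\in C_c^\infty(\bar D\cap V)$, then
\begin{align*}
\no{\dv_\Phi X}_\Phi^2
={}&\int_D\Big(\sum_{i,j}\Phi_{ij}f_i\bar f_j
+\sum_{i,j}\bar L_jf_i\,\overline{\bar L_if_j}+R\Big)e^{-\Phi}dv\\
&+\int_{\partial D}\sum_{i,j}r_{ij}f_i\bar f_j\,e^{-\Phi}d\sigma .
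\end{align*}
Here $R$ is the real part of a sum of terms $\gamma\,(\bar L_hf_i)\bar f_j$ and
$\gamma f_i\bar f_j$, with smooth coefficients $\gamma$ which depend only on
the frame.
\end{Lem}

\begin{proof}
Let $Y=\sum_a(\bar XX^a)\partial_{z_a}$. The product rule gives
$$
-\bar X(\dv_\Phi X)=\sum_{a,b}\Phi_{z_a\bar z_b}X^a\overline{X^b}
+\sum_{a,b}\partial_{\bar z_b}X^a\,\overline{\partial_{\bar z_a}X^b}
-\dv_\Phi Y .
$$
Integrate against $e^{-\Phi}dv$. By \eqref{parts}, the left side gives
$\no{\dv_\Phi X}_\Phi^2$. Since $X$ is tangent, on $\partial D$ we have
$$
0=\bar X(Xr)=Yr+\sum_{a,b} r_{z_a\bar z_b}X^a\overline{X^b}.
$$
Thus, by \eqref{div}, the term $-\dv_\Phi Y$ gives the boundary integral.
Finally, substitute $X^a=\sum_if_iL_i(z_a)$. The first sum becomes
$\sum\Phi_{ij}f_i\bar f_j$. In the second, the terms with both derivatives on
the $f$'s add up to $\sum\bar L_jf_i\,\overline{\bar L_if_j}$, and the others
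make up $R$.
\end{proof}

With $u\in\A(V)$ we associate the fields $X_K=\sum_ju_{jK}L_j$. They are
tangent by \eqref{bc}.

\begin{Pro}\label{basic}
Assume \eqref{levi} and let $k$ be as in Theorem~\ref{main}. There is a
constant $C$, independent of $\Phi$, such that for $u\in\A(V)$
$$
\int_DH_\Phi(u)\,e^{-\Phi}dv\le\no{Au}_\Phi^2
+\sumK\no{\dv_\Phi X_K}_\Phi^2+C\no u_\Phi^2 .
$$
\end{Pro}

\begin{proof}
Add the identities of Lemma~\ref{mkh} for the fields $X_K$, and subtract those
for the tangent fields $u_JL_j$ with $j\le q_o$. By \eqref{alg}, the result is
\begin{multline*}
\no{Au}_\Phi^2+\sumK\no{\dv_\Phi X_K}_\Phi^2\\
=\int_DH_\Phi(u)\,e^{-\Phi}dv+\int_{\partial D}H_r(u)\,e^{-\Phi}d\sigma
+G+\int_DR\,e^{-\Phi}dv,
\end{multline*}
where
$$
G=\sumJ\Big(\sum_{j\le q_o}\no{\dv_\Phi(u_JL_j)}_\Phi^2
+\sum_{j>q_o}\no{\bar L_ju_J}_\Phi^2\Big)
$$
and $R$ is the real part of a sum of terms $\gamma\,(\bar L_hu_I)\bar u_J$ and
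$\gamma u_I\bar u_J$. The boundary integral is nonnegative by
Lemma~\ref{sign}.

The integral of each term of $R$ is $O(G^{1/2}\no u_\Phi+\no u_\Phi^2)$. This
is immediate except for $\gamma\,(\bar L_hu_I)\bar u_J$ with $h\le q_o$. For
such a term, use \eqref{parts} with $g=u_I$ and $X=\bar\gamma u_JL_h$, noting
that
$$
\dv_\Phi X=\bar\gamma\,\dv_\Phi(u_JL_h)+(L_h\bar\gamma)\,u_J .
$$
It follows that $G+\int_DR\,e^{-\Phi}dv\ge-C\no u_\Phi^2$.
\end{proof}

\begin{Pro}\label{pstrip}
The hypotheses of Theorem~\ref{main} imply \eqref{strip}.
\end{Pro}

\begin{proof}
As in \cite{KZ08}, take $\Phi=\frac12e^{\frac c2(\phi-1)}$ with
$\phi=\phi^\delta$, so that $0<\Phi\le\frac12$. The chain rule and \eqref{w1}
give
\begin{align*}
H_\Phi(u)&=\frac c2\,\Phi H_\phi(u)
-\frac{c^2}4\,\Phi\sum_{j\le q_o}|L_j\phi|^2|u|^2
+\frac1\Phi\sumK|X_K\Phi|^2\\
&\ge\frac c4\,\Phi H_\phi(u)+2\sumK|X_K\Phi|^2 .
\end{align*}
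On the other hand, $|\dv_\Phi X_K|^2\le2|\dv X_K|^2+2|X_K\Phi|^2$ and
$\dv X_K=-(\db^*u)_K+O(|u|)$. When we insert these relations in
Proposition~\ref{basic}, the terms $|X_K\Phi|^2$ cancel. Since
$e^{-1/2}\le e^{-\Phi}\le1$, we are left with
$$
\int_D\Phi H_\phi(u)\,dv\lesssim\no u_Q^2 .
$$
The integrand is nonnegative by \eqref{w1}. On $S_\delta\cap V$ it is at least
$\frac c2e^{-c}\delta^{-2\epsilon}|u|^2$ by \eqref{w2}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{red}}\label{s4}

By Proposition~\ref{pstrip}, only Theorem~\ref{red} remains to be proved. We
assume \eqref{strip} for $0<\delta\le\delta_o$, where $\delta_o\le1$. Testing
it on a bump function of width comparable to $\delta$, supported in $S_\delta$,
shows that $\epsilon\le1$.

We use G\aa rding's inequality (see \cite{FK72}):
$\no w_1\lesssim\no w_Q$ for all smooth forms $w$ with compact support in
$D\cap V$, with a constant independent of the support.

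\begin{Lem}\label{split}
For $0<\delta\le\delta_o$, every $w\in\A(V)$ can be written as $w=w'+w''$, with
$w',w''\in\A(V)$ and
$$
\no{w'}+\delta\no{w''}_1\lesssim\delta^\epsilon\no w_Q .
$$
\end{Lem}

\begin{proof}
Fix a smooth $\theta$ with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on
$[-\frac12,\infty)$. Put $w'=\theta(r/\delta)w$ and $w''=w-w'$. Then
$\no{w'}\lesssim\no w_{L^2(S_\delta)}$. Since $w''$ vanishes near $\partial D$,
$$
\delta\no{w''}_1\lesssim\delta\no{w''}_Q
\lesssim\delta\no w_Q+\no w_{L^2(S_\delta)} .
$$
Now use \eqref{strip} and $\delta\le\delta^\epsilon$.
\end{proof}

Take coordinates $(t,r)$ on $V$, with $t\in\R^m$ and $m=2n-1$. We identify a
form with the vector $(u_J)$ of its coefficients, a function on the half-space
$\{r\le0\}$, and we compute norms with $dt\,dr$. Let
$Mu=|\partial r|^{-1}(Au,A'u)$. On $\A(V)$, the norm $\no u_Q$ is equivalent to
$\no{Mu}+\no u$. Since $L_jr=0$ for $j<n$ and $L_nr=|\partial r|$, we have
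\begin{equation}\label{M}
M=B\,\partial_r+\sum_{l=1}^ma_l(t,r)\,\partial_{t_l},\qquad
Bu=\Big(\bom_n\wedge u,\ -\sumK u_{nK}\bom_K\Big).
\end{equation}
The matrix $B$ is constant, and $|Bu|=|u|$. After shrinking $V$, we may assume
that the matrices $a_l$ have entries in $C_c^\infty(\R^{2n})$.

Fix a real radial function $\psi\in C_c^\infty(\R^m)$, supported in the unit
ball, with $\int\psi=0$ and $\psi\not\equiv0$. Set
$\psi_\delta(h)=\delta^{-m}\psi(h/\delta)$ and, componentwise,
$$
P_\delta f(t,r)=\int_{\R^m}\psi_\delta(h)f(t-h,r)\,dh .
$$
This operator preserves \eqref{bc}. Hence, after decreasing $\delta_o$, there
is a neighborhood $U\subset\subset V$ of $z_o$ such that
$P_\delta\A(U)\subset\A(V)$ for $\delta\le\delta_o$.

\begin{Lem}\label{key}
For $w\in\A(V)$ and $0<\delta\le\delta_o$,
$$
\no{P_\delta w}+\no{[M,P_\delta]w}\lesssim\delta^\epsilon\no w_Q .
$$
\end{Lem}

\begin{proof}
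By Lemma~\ref{split}, it is enough to show that $T=P_\delta$ and
$T=[M,P_\delta]$ both satisfy
\begin{equation}\label{two}
\no{Tf}\lesssim\no f\qquad\text{and}\qquad\no{Tf}\lesssim\delta\no f_1 .
\end{equation}
We omit the variable $r$. For $P_\delta$, the first bound is clear. The second
follows from $P_\delta f(t)=\int\psi_\delta(h)\big(f(t-h)-f(t)\big)dh$.

The operator $B\partial_r$ commutes with $P_\delta$. For the other terms of
\eqref{M}, put $\kappa(t,h)=\psi_\delta(h)\big(a_l(t)-a_l(t-h)\big)$. An
integration by parts in $h$ gives
$$
[a_l\partial_{t_l},P_\delta]f(t)
=\int\kappa(t,h)\,(\partial_{t_l}f)(t-h)\,dh
=\int\partial_{h_l}\kappa(t,h)\,f(t-h)\,dh .
$$
The kernel is supported in $|h|\le\delta$, with $|\kappa|\lesssim\delta^{1-m}$
and $|\partial_{h_l}\kappa|\lesssim\delta^{-m}$. By Minkowski's inequality, the
last integral gives the first bound in \eqref{two}, and the middle one gives
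the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
Let $u\in\A(U)$ and $\delta\le\delta_o$. We apply Lemma~\ref{key} first to
$w=P_\delta u$ and then to $w=u$:
\begin{equation}\label{twice}
\begin{split}
\delta^{-\epsilon}\no{P_\delta^2u}\lesssim\no{P_\delta u}_Q
&\lesssim\no{P_\delta Mu}+\no{[M,P_\delta]u}+\no{P_\delta u}\\
&\lesssim\no{P_\delta Mu}+\delta^\epsilon\no u_Q .
\end{split}
\end{equation}
Let $\hat f(\tau,r)$ be the Fourier transform of $f$ in $t$. Write
$\langle\tau\rangle=(1+|\tau|^2)^{1/2}$ and
$\tno f_s=\no{\langle\tau\rangle^s\hat f}$. The function $\hat\psi$ is radial,
rapidly decreasing and zero at the origin. Plancherel's theorem and the
substitution $s=\delta|\tau|$ therefore give
$$
\int_0^\infty\no{P_\delta f}^2\,\frac{d\delta}\delta=c_1\no f^2,\qquad
\int_0^\infty\delta^{-2\epsilon}\no{P_\delta^2f}^2\,\frac{d\delta}\delta
=c_2\big\||\tau|^\epsilon\hat f\big\|^2,
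$$
with $0<c_1,c_2<\infty$. Square \eqref{twice} and integrate over $(0,\delta_o)$
against $d\delta/\delta$. For $\delta>\delta_o$, use
$\no{P_\delta^2u}\lesssim\no u$. We obtain
\begin{equation}\label{tang}
\tno u_\epsilon^2\lesssim\no{Mu}^2
+\no u_Q^2\int_0^{\delta_o}\delta^{2\epsilon}\,\frac{d\delta}\delta+\no u^2
\lesssim\no u_Q^2 .
\end{equation}

The normal direction is recovered in the standard way. By \eqref{M},
$\partial_ru=B^*(Mu-\sum a_l\partial_{t_l}u)$. Multiplication by
$a_l(\cdot,r)$ is bounded on $H^{\epsilon-1}(\R^m)$, uniformly in $r$, so
$$
\tno{\partial_ru}_{\epsilon-1}\lesssim\no{Mu}+\tno u_\epsilon .
$$
Extend $u$ evenly in $r$, and let $\rho$ be the variable dual to $r$. As
$\epsilon\le1$, we have
$(\langle\tau\rangle^2+\rho^2)^\epsilon\le
\langle\tau\rangle^{2\epsilon}+\rho^2\langle\tau\rangle^{2\epsilon-2}$.
Together with \eqref{tang}, this gives
$$
\no u_\epsilon^2\lesssim\tno u_\epsilon^2+\tno{\partial_ru}_{\epsilon-1}^2
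\lesssim Q(u,u)+\no u^2 .
$$

Finally, choose $\delta_1$ so small that \eqref{strip} gives
$\no u^2_{L^2(S_{\delta_1})}\le\frac12\no u_Q^2$, and shrink $U$ so that
$D\cap U\subset S_{\delta_1}$. Then $\no u^2\le Q(u,u)$ on $\A(U)$, and so
$\no u_\epsilon^2\lesssim Q(u,u)$. This proves Theorem~\ref{red}, and hence
Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{CET94}

\bibitem[C87]{C87} D.~Catlin, \emph{Subelliptic estimates for the
$\db$-Neumann problem on pseudoconvex domains}, Ann. of Math. \textbf{126}
(1987), 131--191.

\bibitem[CET94]{CET94} P.~Constantin, W.~E and E.~S.~Titi, \emph{Onsager's
conjecture on the energy conservation for solutions of Euler's equation},
Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem[FK72]{FK72} G.~B.~Folland and J.~J.~Kohn, \emph{The Neumann problem
for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton Univ.
Press, 1972.

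\bibitem[F44]{F44} K.~O.~Friedrichs, \emph{The identity of weak and strong
extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55}
(1944), 132--151.

\bibitem[He07]{He07} A.-K.~Herbig, \emph{A sufficient condition for
subellipticity of the $\db$-Neumann operator}, J. Funct. Anal. \textbf{242}
(2007), 337--362; arXiv:math/0503202.

\bibitem[H63]{H63} L.~H\"ormander, \emph{Linear partial differential
operators}, Springer, 1963.

\bibitem[H65]{H65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems
for the $\db$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Kh09]{Kh09} T.~V.~Khanh, \emph{A general method of weights in the
$\db$-Neumann problem}, Ph.D. thesis, Padova, 2009; arXiv:1001.5093.

\bibitem[KZ08]{KZ08} T.~V.~Khanh and G.~Zampieri, \emph{Subellipticity of the
$\db$-Neumann problem on a weakly $q$-pseudoconvex/concave domain},
arXiv:0804.3112 (April 2008).

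\bibitem[KZ10]{KZ10} T.~V.~Khanh and G.~Zampieri, \emph{Regularity of the
$\db$-Neumann problem at point of infinite type}, J. Funct. Anal. \textbf{259}
(2010), 2760--2775.

\bibitem[K79]{K79} J.~J.~Kohn, \emph{Subellipticity of the $\db$-Neumann
problem on pseudo-convex domains: sufficient conditions}, Acta Math.
\textbf{142} (1979), 79--122.

\bibitem[Sa26]{Sa26} A.~D.~Sarkar, \emph{Gromov hyperbolicity, finite type, and
subellipticity on $\C$-convex domains}, arXiv:2610.10445.

\bibitem[S97]{S97} E.~J.~Straube, \emph{Plurisubharmonic functions and
subellipticity of the $\db$-Neumann problem on non-smooth domains}, Math. Res.
Lett. \textbf{4} (1997), 459--467.

\bibitem[Z00]{Z00} G.~Zampieri, \emph{$q$-pseudoconvexity and regularity at the
boundary for solutions of the $\db$-problem}, Compositio Math. \textbf{121}
(2000), 155--162.

\bibitem[Z08]{Z08} G.~Zampieri, \emph{Complex analysis and CR geometry},
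University Lecture Series 43, Amer. Math. Soc., 2008.

\end{thebibliography}
\end{document}
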